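\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\sE}{\mathsf E}
\newcommand{\rL}{\mathrm L}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Ces\`aro means of spectral shift functions]{Ces\`aro means of finite-volume spectral shift functions: a sharp criterion on the box sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

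\begin{abstract}
Let $\xi_L$ be the spectral shift function for a non-negative, compactly supported perturbation of a Schr\"odinger operator with an arbitrary background potential, restricted to a cube of side length $L$. Hislop and M\"uller showed that, along unspecified subsequences of lengths, the Ces\`aro limit of $\xi_L$ is almost everywhere at most the infinite-volume spectral shift function $\xi$. We prove that the Ces\`aro limit equals $\xi$ almost everywhere for every sequence with a bounded number of terms in the intervals $[R,R^2]$. In dimensions $d\ge2$ this condition is sharp. If it fails, then for some arbitrarily small background potential the Ces\`aro means of a subsequence are unbounded at almost every positive energy, for every non-zero perturbation. For $d\ge2$ we also characterize the averages over $L$ that converge in the mean for all potentials. In particular, doubly logarithmic means always converge, whereas ordinary and logarithmic means may diverge.
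\end{abstract}

\maketitle

\section{Statement of the Problem and Result}

In a finite box, the spectral shift function (SSF) of two Schr\"odinger operators is a difference of eigenvalue counting functions. It takes integer values, while the infinite-volume SSF in general does not. At a fixed energy one can therefore hope to recover the latter only after averaging. We ask which averages over the size of the box achieve this.

Let $\cK(\R^d)$ and $\cK_{\mathrm{loc}}(\R^d)$ be the Kato class and its local version \cite{Sim82}. We consider real potentials with
\begin{equation}\label{ass}\tag{$\star$}
\begin{split}
&\max\{0,V_0\}\in\cK_{\mathrm{loc}}(\R^d),\qquad \max\{0,-V_0\}\in\cK(\R^d),\\
&0\le V\in\cK_{\mathrm{loc}}(\R^d),\qquad \supp V\text{ compact}.
\end{split}
\end{equation}
Put $H_0:=-\Delta/2+V_0$ and $H_1:=H_0+V$ on $\rL^2(\R^d)$, and let $\xi$ be the SSF of this pair. The Dirichlet restrictions to $\Lambda_L:=\,]-L/2,L/2[^d$ are denoted by $H_0^{(L)}$ and $H_1^{(L)}$. Their SSF is
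\[
\xi_L(E):=\tr\chi_{]-\infty,E]}(H_0^{(L)})-\tr\chi_{]-\infty,E]}(H_1^{(L)})\ge0 .
\]

Kirsch \cite{Kir87} found that $\sup_L\xi_L(E)=\infty$ for every $E>0$ if $d\ge2$, $V_0=0$ and $V\neq0$ is bounded. After integration over the energy, however, $\xi_L$ converges to $\xi$. Results of this kind are due to Geisler, Kostrykin and Schrader \cite{GKS95}, Hislop and M\"uller \cite{HM10}, and Gesztesy and Nichols \cite{GN12}; see also \cite{CINP22}. Less is known at fixed energy. Borovyk and Makarov \cite{BM12} proved convergence of $R^{-1}\int_0^R\d L\,\xi_L(E)$ for short-range perturbations of the free operator on the half-line. Dietlein, Gebert and M\"uller \cite{DGM19} treated random backgrounds in the region of localization. In the generality of \eqref{ass}, the best pointwise result we know of is the following one, which rests on a theorem of Koml\'os \cite{Kom67}.

\begin{theorem}[\cite{HM10}]\label{HM}
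Let $d\in\N$ and assume \eqref{ass}. Every sequence $L_j\to\infty$ has a subsequence such that each further subsequence $(\widetilde L_k)$ obeys
\[
\lim_{K\to\infty}\frac1K\sum_{k=1}^K\xi_{\widetilde L_k}(E)\le\xi(E)\qquad\text{for a.e. }E\in\R .
\]
\end{theorem}

The subsequence is not explicit and may depend on $V_0$ and $V$. Ideally one would like equality, with no extraction of a subsequence. Our main result shows that for $d\ge2$ this holds exactly for the sequences with
\begin{equation}\label{S}
\sup_{R\ge2}\ \#\{j: R\le L_j\le R^2\}<\infty .
\end{equation}

\begin{theorem}\label{main}
Let $(L_j)\subset[2,\infty[$ with $L_j\to\infty$.
\begin{enumerate}
\item Let $d\in\N$ and assume \eqref{ass} and \eqref{S}. Then every subsequence $(\widetilde L_k)$, including the full sequence, obeys
\[
\lim_{K\to\infty}\frac1K\sum_{k=1}^K\xi_{\widetilde L_k}(E)=\xi(E)\qquad\text{for a.e. }E\in\R .
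\]
\item Let $d\ge2$ and suppose that \eqref{S} fails. Then there are a subsequence $(\widetilde L_k)$ and a continuous $V_0$, with $\|V_0\|_\infty$ as small as we please, such that for every $V\ne0$ as in \eqref{ass}
\[
\limsup_{K\to\infty}\frac1K\sum_{k=1}^K\xi_{\widetilde L_k}(E)=\infty\qquad\text{for a.e. }E>0 .
\]
\end{enumerate}
\end{theorem}

Part (i) implies Theorem~\ref{HM}, with equality, for any subsequence in which each length is at least the square of the preceding one.

Both parts come from results on general averages. For a Borel probability measure $\pi$ on $[2,\infty[$ we set
\[
\xi_\pi(E):=\int\d\pi(L)\,\xi_L(E),\qquad Q(\pi):=\sup_{R\ge2}\pi([R,R^2]).
\]

\begin{theorem}\label{conv}
Let $d\in\N$, assume \eqref{ass}, and let $(\pi_K)_{K\in\N}$ be probability measures on $[2,\infty[$.
\begin{enumerate}
\item If $Q(\pi_K)\to0$, then $\xi_{\pi_K}\to\xi$ in $\rL^p_{\mathrm{loc}}(\R)$ for every $p<\infty$.
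\item If $Q(\pi_K)=o\big((\ln\ln K)^{-2d-1}\big)$ and the measures $K\pi_K$ increase with $K$, then $\xi_{\pi_K}\to\xi$ almost everywhere.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{div}
Let $d\ge2$ and $\delta>0$. For every sequence of lengths tending to infinity there are a subsequence $(R_j)$ and a continuous $V_0$ with $\|V_0\|_\infty\le\delta$ that have the following property. If $V\neq0$ is as in \eqref{ass}, if $\mathcal J\subset\N$ is infinite, and if $\pi_j$ is any probability measure on $[R_j,R_j^{1.03}]$ for $j\in\mathcal J$, then
\[
\limsup_{j\to\infty,\ j\in\mathcal J}\xi_{\pi_j}(E)=\infty\qquad\text{for a.e. }E>0 .
\]
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $d\ge2$ and let $\pi_K([2,R])\to0$ for every $R$. Then $\xi_{\pi_K}\to\xi$ in $\rL^1_{\mathrm{loc}}(\R)$ for all potentials obeying \eqref{ass} if and only if $Q(\pi_K)\to0$.
\item For $d\in\N$ and all potentials obeying \eqref{ass},
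\[
\lim_{R\to\infty}\frac1{\ln\ln R}\int_\e^R\frac{\d L}{L\ln L}\,\xi_L(E)=\xi(E)\qquad\text{for a.e. }E\in\R .
\]
\item For $d\ge2$ there is a bounded continuous $V_0$ such that, for every $V\ne0$ as in \eqref{ass} and a.e.\ $E>0$, each of
\[
\frac1K\sum_{L=1}^K\xi_L(E),\qquad \frac1R\int_0^R\d L\,\xi_L(E),\qquad\frac1{\ln R}\int_1^R\frac{\d L}L\,\xi_L(E)
\]
has upper limit $+\infty$.
\end{enumerate}
\end{corollary}

\begin{remarks}
(i) By Corollary~\ref{cor}(iii), the theorem of Borovyk and Makarov does not extend to general backgrounds in $d\ge2$. Corollary~\ref{cor}(ii) is a substitute.

(ii) In their discussion of Kirsch's example, Hislop and M\"uller \cite{HM11} suggest that $(\xi_{L_j}(E))_j$ should be unbounded only for a null set of energies. Within the class \eqref{ass} and for $d\ge2$, Theorem~\ref{div} gives a counterexample for every diverging sequence. It says nothing about $V_0=0$.

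(iii) For $d=1$ we prove only that our conditions are sufficient. We also do not claim that the power of $\ln\ln K$ in Theorem~\ref{conv}(ii) is optimal.

(iv) The proof of Theorem~\ref{conv} uses the Feynman--Kac formula of \cite{HM10} and the bounds of \cite{HKNSV06,HS02}. Approximation by martingales is a classical device for lacunary series, see \cite{PS75}. The proof of Theorem~\ref{div} uses the Gel'fand--Levitan equation \cite{GL51}. It is related in spirit to Kiselev's construction of embedded singular spectrum by repeated splitting of eigenvalues \cite{Kis05}. That separation of variables can turn singular spectral measures into an absolutely continuous one was exploited by Simon \cite{Sim96}, following Malozemov and Molchanov. As in \cite{Kir87}, large values of $\xi_L$ come from clusters of eigenvalues. Here the clusters must stay in place while $L$ varies.
\end{remarks}

The results that we quote are stated in the Appendix. The letters $c,C$ denote positive constants which may change from line to line.

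\section{Proof of Theorem~\ref{conv}}

We show that $\xi_L-\xi$ essentially oscillates only on energy scales between two negative powers of $L$. Adding a constant to $V_0$, we may assume $H_0\ge0$, so that $\xi$ and $\xi_L$ vanish on $]-\infty,0[$. Fix an interval $I$ of length one. We regard it as a probability space, with norms $\|\cdot\|_p$. In this section constants depend only on $d$, $V_0$, $V$ and $I$.

\begin{lemma}\label{rate}
For all $L\ge2$ and all intervals $J\subset I$,
\[
\Big|\int_J\d E\,\big(\xi(E)-\xi_L(E)\big)\Big|\le CL^{-1/4}.
\]
\end{lemma}

\begin{proof}
The function $F(t):=\int\d E\,\e^{-tE}(\xi-\xi_L)(E)$ is holomorphic for $\re t>0$. By \eqref{FK} and positivity of $\xi$ and $\xi_L$, it is bounded on $\re t\ge1/2$, uniformly in $L$.

Let $t\in[3/4,3/2]$ and $\supp V\subset\{|x|\le a\}$. By \eqref{FK}, a bridge $b$ based at $x$ contributes to $F(t)$ only if it meets $\supp V$ and leaves $\Lambda_L$. In that case $\max_s|b(s)-x|\ge\max\{|x|-a,(L-2a)/4\}$, an event of probability at most $C\e^{-c(|x|^2+L^2)}$. The Cauchy--Schwarz inequality and \eqref{kato} give $|F(t)|\le C\e^{-cL^2}$.

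The map $t\mapsto(t-1/2)^2$ sends the quadrant $\{\re t>1/2,\ \im t>0\}$ onto the upper half-plane. It sends $[3/4,3/2]$ to $[1/16,1]$, and $1+\ii s$ to $1/4-s^2+\ii s$. For $s>0$ the harmonic measure of this segment at this point is at least $c(1+s)^{-3}$. The two-constants theorem and $F(\bar t)=\overline{F(t)}$ yield
\begin{equation}\label{two}
|F(1+\ii s)|\le C\exp\big(-cL^2(1+|s|)^{-3}\big),\qquad s\in\R .
\end{equation}
By Parseval's identity for $\e^{-E}(\xi-\xi_L)$ and $\e^E\chi_J$, the quantity to be estimated is at most $C\int\d s\,|F(1+\ii s)|/(1+|s|)$. For $|s|\le L^{1/2}$ we use \eqref{two}. The remaining part is at most $CL^{-1/4}$ by Cauchy--Schwarz, since \eqref{Lp} with $p=2$ bounds $F(1+\ii\,\cdot)$ in $\rL^2(\R)$.
\end{proof}

For $n\ge0$ let $B_n:=[2^{2^n},2^{2^{n+1}}[$, and let $\sE_n$ be the conditional expectation for the partition of $I$ into $2^{2^n}$ equal intervals. For $n<0$ let $\sE_n$ be the mean over $I$.

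\begin{lemma}\label{moment}
For every probability measure $\pi$ on $[2,\infty[$ and every $p\ge2$,
\[
\Big\|\xi_\pi-\sum_{n\ge0}\pi(B_n)\,\sE_{n+d+1}\xi\Big\|_p\le Cp^{d+1/2}Q(\pi)^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{Lp} we have $\|\xi_L\|_p+\|\xi\|_p\le Cp^d$. For $L\in B_n$ write
\begin{align*}
\xi_L-\sE_{n+d+1}\xi&=(\sE_{n+d+1}-\sE_{n-3})(\xi_L-\xi)+r_L,\\
r_L&:=\sE_{n-3}(\xi_L-\xi)+(\xi_L-\sE_{n+d+1}\xi_L).
\end{align*}
By Lemma~\ref{rate}, the first term of $r_L$ is bounded by $C2^{2^{n-3}}L^{-1/4}\le C2^{-2^{n-3}}$. By \eqref{kato}, the step function $\xi_L$ has at most $C\tr\exp(-H_0^{(L)})\le CL^d$ jumps in $I$. So the second term of $r_L$ vanishes outside a set of measure $CL^d2^{-2^{n+d+1}}\le C2^{-2^n}$. Its $\rL^{2p}$-norm is at most $Cp^d$. H\"older's inequality now gives $\|r_L\|_p\le Cp^d2^{-n/(8p)}$. Since $\sum_n\pi(B_n)^2\le Q(\pi)$, Cauchy--Schwarz yields
\[
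\int\d\pi(L)\,\|r_L\|_p\le Cp^d\sum_n\pi(B_n)2^{-n/(8p)}\le Cp^{d+1/2}Q(\pi)^{1/2}.
\]

Next put $Y_n:=\int_{B_n}\d\pi(L)\,(\sE_{n+d+1}-\sE_{n-3})(\xi_L-\xi)$, so that $\|Y_n\|_p\le Cp^d\pi(B_n)$. When $n$ runs through a residue class modulo $d+4$, the $Y_n$ are martingale differences. Applying \eqref{Rio} to each class gives $\|\sum_nY_n\|_p\le Cp^{d+1/2}Q(\pi)^{1/2}$.
\end{proof}

We can now prove the theorem. We have $\sE_n\xi\to\xi$ almost everywhere and in $\rL^p(I)$. If $Q(\pi_K)\to0$, then $\pi_K(B_n)\to0$ for each $n$, and hence
\[
S_K:=\sum_n\pi_K(B_n)\,\sE_{n+d+1}\xi\to\xi
\]
in both senses. Lemma~\ref{moment} gives (i).

For (ii) fix $\theta>1$ and put $K_i:=\lfloor\theta^i\rfloor$ and $p_i:=2\ln i$. By hypothesis, $p_i^{d+1/2}Q(\pi_{K_i})^{1/2}\to0$. For every $\eta>0$, Lemma~\ref{moment} and Markov's inequality therefore give
\[
\big|\{E\in I:|\xi_{\pi_{K_i}}(E)-S_{K_i}(E)|>\eta\}\big|\le\e^{-p_i}=i^{-2}
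\]
for large $i$. By the Borel--Cantelli lemma, $\xi_{\pi_{K_i}}\to\xi$ a.e.\ on $I$. We fill the gaps by positivity, as in \cite{Ete81}: for $K_i\le K\le K_{i+1}$,
\[
\frac{K_i}{K_{i+1}}\,\xi_{\pi_{K_i}}\le\xi_{\pi_K}\le\frac{K_{i+1}}{K_i}\,\xi_{\pi_{K_{i+1}}}.
\]
Letting $\theta\downarrow1$ along a sequence completes the proof.\qed

\section{Proof of Theorem~\ref{div}}

In this section we multiply all operators by $2$, so that the kinetic energy is $-\Delta$. This only rescales energies and potentials. Fix $0<\varepsilon\le1/3$.

The plan is as follows. For a sequence of large $N$, we construct a one-dimensional operator with about $N$ Dirichlet eigenvalues that lie within $o(N^{-2})$ of prescribed energies throughout a long range of lengths. Sums of two such eigenvalues form a pattern on the scale $N^{-2}$ which hardly depends on $L$, and so survives averaging.

\subsection{A one-dimensional potential}\label{sec:GL}

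Let $\nu$ be a positive measure on $]0,\infty[$ with $\int\d\nu(k)\,\e^{k^2}\le\varepsilon$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of the real space $\rL^2(\nu)$. For $x\ge0$ and $k,p\in\R$ put
\[
s_x(k):=\sin kx,\qquad G_x(k,p):=\int_0^x\d t\,\sin kt\,\sin pt,
\]
and $(G_xf)(k):=\langle G_x(k,\cdot),f\rangle$. The operator $G_x$ is non-negative on $\rL^2(\nu)$. Hence the Gel'fand--Levitan equation
\begin{equation}\label{GL}
(1+G_x)\,u(x,\cdot)=s_x
\end{equation}
has a unique solution in $\rL^2(\nu)$, and it then defines $u(x,k)$ for all $k\in\R$. The function $u$ is jointly continuous. It is real analytic in $x$, because $x\mapsto s_x\in\rL^2(\nu)$ extends to an entire function. In $k$ it is odd, bounded on $\R$, and entire of exponential type at most $x$.

Let $\beta(x):=\langle s_x,u(x,\cdot)\rangle$, and let primes denote $x$-derivatives. We differentiate \eqref{GL} twice, and we also multiply it by $k^2$, using
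\[
(k^2-p^2)G(k,p)=s(k)s'(p)-s'(k)s(p).
\]
This gives
\begin{align*}
(1+G)u'&=s'-\beta s,\\
(1+G)u''&=-k^2s-\beta's-\beta s'-\langle s,u'\rangle s,\\
(1+G)(k^2u)&=k^2s-\langle s',u\rangle s+\beta s'.
\end{align*}
The last two right-hand sides add up to $-2\beta's$. Therefore
\[
-u''+qu=k^2u,\qquad q:=-2\beta',\qquad u(0,k)=0,\quad u'(0,k)=k.
\]
The first identity gives $\beta'=2\langle s',u\rangle-\beta^2$. The $\rL^2(\nu)$-norms of $s$, $s'$ and $u$ are at most $\sqrt\varepsilon$, so $|q|\le6\varepsilon$. We extend $q$ evenly and $u$ oddly to $x\in\R$. If $\kappa>0$ and $u(\ell,\kappa)=0$, then $u(\cdot,\kappa)$ is a Dirichlet eigenfunction on $]-\ell,\ell[$ with eigenvalue $\kappa^2$.

Differentiation in $\ell$ verifies the identity
\[
\int_0^\ell\d x\,u(x,\kappa)^2=G_\ell(\kappa,\kappa)-\big\langle G_\ell(\kappa,\cdot),(1+G_\ell)^{-1}G_\ell(\kappa,\cdot)\big\rangle .
\]
Since $\langle f,(1+G)^{-1}f\rangle\ge2\langle f,g\rangle-\langle g,(1+G)g\rangle$, we obtain for every $g\in\rL^2(\nu)$
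\begin{equation}\label{norm}
\int_0^\ell\d x\,u(x,\kappa)^2\le\langle g,g\rangle+\int_0^\ell\d t\,\big(\sin\kappa t-\langle s_t,g\rangle\big)^2 .
\end{equation}

The next lemma says that a narrow cluster of $\nu$ pins an eigenvalue to its barycenter, with an error much smaller than the permitted width of the cluster.

\begin{lemma}\label{pin}
Let $A\ge1$, let $N$ be sufficiently large depending only on $A$, and put $\gamma:=AN^{-1.95}$. Suppose that $\nu=\nu_*+\sum_n\nu_n$ is a finite sum of positive measures with $\nu_*(\R)\le N^{-4}$. Suppose that there are points $k_n\in[1/A,A]$, at mutual distances at least $N^{-1.2}$, such that $\supp\nu_n\subset[k_n-\gamma,k_n+\gamma]$ and
\[
\frac1{AN}\le a_n:=\nu_n(\R)\le\frac AN,\qquad\Big|\int\d\nu_n(p)\,(p-k_n)\Big|\le N^{-4}.
\]
Let $N^{1.55}\le\ell\le N^{1.6}$. Then for every $n$ with $|\cos k_n\ell|\ge N^{-0.05}$ there is a zero $\kappa$ of $u(\ell,\cdot)$ with
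\[
|\kappa-k_n|\le C_AN^{-2.05},\qquad\int_0^\ell\d x\,u(x,\kappa)^2\le2/a_n .
\]
\end{lemma}

\begin{proof}
All constants depend only on $A$. Put $f:=u(\ell,\cdot)$, $G:=G_\ell$ and $M:=\sup_{k\ge0}|f(k)|<\infty$. Bernstein's inequality gives $|f^{(i)}|\le\ell^iM$. Integration by parts gives
\[
|\partial_k^i\partial_p^lG(k,p)|\le C\ell^{i+l}\min\{\ell,|k-p|^{-1}\},\qquad k,p\ge0,\quad i,l\le2 .
\]
For $k\ge0$, the sum of $|k-k_n|^{-1}$ over all points $k_n$ except one nearest to $k$ is at most $CN^{1.2}\ln N\le N^{-0.3}\ell$.

In \eqref{GL} and in its $k$-derivative, we expand $\partial_k^iG(k,p)f(p)$ around $p=k_n$ on $\supp\nu_n$. Note that $\gamma\ell\le1$. After integration and summation over $n$, the linear terms contribute $O(N^{-4}\ell^{i+2}M)$ and the quadratic remainders contribute $O(N^{-1}\gamma^2\ell^{i+3}M)$. The measure $\nu_*$ contributes $O(N^{-4}\ell^{i+1}M)$. Thus, for $k\ge0$ and $i=0,1$,
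\begin{equation}\label{exp}
f^{(i)}(k)=\partial_k^i\sin k\ell-\sum_na_n\,\partial_k^iG(k,k_n)f(k_n)+O(N^{-0.1}\ell^iM).
\end{equation}

Let $B:=\ell\max_na_n|f(k_n)|$. We use \eqref{exp} with $i=0$, first at a maximizing $k_n$, where $G(k_n,k_n)\ge\ell/3$, and then at an arbitrary $k$. This gives
\[
B/3\le1+CN^{-0.3}B+CN^{-0.1}M,\qquad M\le1+CB+CN^{-0.1}M.
\]
Hence $B,M\le C$ for large $N$. In particular, $|f(k_n)|\le CN/\ell$ for all $n$.

Now take $i=1$ and $k=k_n$. In the diagonal term we have
\[
(\partial_kG)(k_n,k_n)=\tfrac12\int_0^\ell\d t\,t\sin2k_nt=O(\ell).
\]
Together with $|f''|\le C\ell^2$ this shows
\[
f'(k)=\ell\big(\cos k_n\ell+O(N^{-0.1})\big)\qquad\text{for }|k-k_n|\le\gamma .
\]
If $|\cos k_n\ell|\ge N^{-0.05}$, then $f$ therefore has a zero $\kappa$ with
\[
|\kappa-k_n|\le CN^{1.05}\ell^{-2}\le CN^{-2.05}\le\gamma .
\]
Finally, for $g=a_n^{-1}\d\nu_n/\d\nu$ the right-hand side of \eqref{norm} is at most $a_n^{-1}+C\gamma^2\ell^3\le a_n^{-1}+CN^{0.9}\le2/a_n$.
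\end{proof}

\subsection{Choice of the measure}

We need a measure that is clustered in this way for infinitely many $N$ and whose convolution square has an $\rL^2$-density. Singular measures with regular convolution squares go back to Wiener and Wintner \cite{WW38}. We use a random construction.

Let $\phi_\gamma$ be the uniform probability density on $[-\gamma,\gamma]$, and let $P_w$ be the Poisson kernel of the upper half-plane at height $w$. For a finite signed measure $\omega$ put $\|\omega\|_*:=\|\hat\omega\|_{\rL^4(\R)}$. Convolution with a probability measure does not increase this norm. The norm is also monotone on positive measures, since $\|\omega\|_*^4$ is a constant multiple of $\|\omega*\omega\|_2^2$. We write $d_W$ for the Wasserstein distance, that is, the supremum of the difference of the integrals of $1$-Lipschitz functions.

Let $r_1,r_2,\dots$ enumerate the positive rationals. Let $\sigma_0$ be the uniform distribution on $[\varepsilon,2\varepsilon]$ and $N_0:=\lceil2/\varepsilon\rceil$. In step $j\ge1$ we first set
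\[
\alpha_j:=\varepsilon\,2^{-j}\e^{-r_j-1}N_{j-1}^{-4}.
\]
We then choose a large member $R_j$ of the given sequence and put $N_j:=\lfloor(R_j/2)^{1/1.55}\rfloor$. We require $N_j\ge2N_{j-1}$ and $R_j^{1.03}/2\le N_j^{1.6}$. Finally we choose a finite set $X_j\subset\supp\sigma_{j-1}$, let $\tau_j$ be the uniform distribution on it, and put
\[
\gamma_j:=N_j^{-1.95},\qquad w_j:=N_j^{-2},\qquad\sigma_j:=\tau_j*\phi_{\gamma_j}.
\]
Each $\sigma_j$ has a bounded density and is supported in $[0,3\varepsilon]$.

\begin{lemma}\label{random}
If $N=N_j$ is sufficiently large, then $X_j$ can be chosen as follows.
\begin{itemize}
\item[(a)] $N-N^{0.95}\le\#X_j\le N$, and the numbers $\lambda+r_i$, indexed by $\lambda\in X_j$ and $i\le j$, have mutual distances at least $N^{-1.1}$.
\item[(b)] For every $\ell\in[N^{1.55},N^{1.6}]$, all but at most $N^{0.96}$ points $\lambda\in X_j$ satisfy $|\cos(\ell\sqrt{\lambda+r_i})|\ge N^{-0.05}$ for all $i\le j$.
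\item[(c)] $d_W(\sigma_j,\sigma_{j-1})\le N_{j-1}^{-10}$.
\item[(d)] $\|\sigma_j\|_*\le\|\sigma_{j-1}\|_*+2^{-j}$ and $\|\tau_j*P_{w_j/2}\|_*\le2\|\sigma_{j-1}\|_*+C$, with an absolute constant $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Constants $C_j$ may depend on $j$ and the earlier steps, but not on $N$. Draw $N$ independent points $\lambda_n$ with law $\sigma_{j-1}$, and let $\tau$ be their empirical distribution. Delete $\lambda_n$ if $|\lambda_n+r_i-\lambda_{n'}-r_{i'}|<N^{-1.1}$ for some $n'\ne n$ and $i,i'\le j$. The remaining points form $X_j$.

The expected number of deleted points is at most $C_jN^{0.9}$. So (a) holds with probability tending to one as $N\to\infty$. By the law of large numbers, the same is then true of (c).

For fixed $\ell\ge1$, the probability that $|\cos(\ell\sqrt{\lambda_n+r_i})|<2N^{-0.05}$ for some $i\le j$ is at most $C_jN^{-0.05}$. By Hoeffding's inequality, the probability that this happens for more than $N^{0.96}$ indices $n$ is at most $\exp(-cN^{0.92})$ for large $N$. Take a union bound over a grid of mesh $1/N$ in $[N^{1.55},N^{1.6}]$. Between grid points the cosines change by at most $C_j/N$. Hence (b) holds with probability tending to one.

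The fourth moment of a mean of bounded, centered, independent variables obeys $\E|\hat\tau(t)-\hat\sigma_{j-1}(t)|^4\le CN^{-2}$. Integration over $t$ gives
\begin{align*}
\E\|(\tau-\sigma_{j-1})*\phi_{\gamma_j}\|_*^4&\le CN^{-2}/\gamma_j=CN^{-0.05},\\
\E\|(\tau-\sigma_{j-1})*P_{w_j/2}\|_*^4&\le CN^{-2}/w_j=C.
\end{align*}
Under (a) we have $\tau_j\le(1-N^{-0.05})^{-1}\tau$. By Markov's inequality and the properties of $\|\cdot\|_*$, (d) therefore holds with probability at least $1/2$ for large $N$. So all four conditions can be met at once.
\end{proof}

By (c), the $\sigma_j$ converge weakly to a probability measure $\sigma$ on $[0,3\varepsilon]$, and so do the $\tau_j$. By (d) and Fatou's lemma, $\|\sigma\|_*<\infty$. Hence $\sigma*\sigma$ has a density $\rho\in\rL^2(\R)$, supported in $[0,6\varepsilon]$, and
\begin{equation}\label{rho}
\rho_j:=\tau_j*\tau_j\to\rho\,\d E\ \text{ weakly},\qquad\sup_j\|P_{w_j}*\rho_j\|_2<\infty .
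\end{equation}
Define $\nu$ by
\[
\int\d\nu\,f:=\sum_{i\ge1}\alpha_i\int\d\sigma(E)\,f\big(\sqrt{E+r_i}\big).
\]
Then $\int\d\nu(k)\,\e^{k^2}\le\varepsilon$. Let $q$ and $u$ be the functions of Section~\ref{sec:GL} for this $\nu$.

We check the hypotheses of Lemma~\ref{pin} with $N=N_j$. The measures $\sigma$ and $\sigma_j$ are carried by the intervals $U_\lambda:=[\lambda-2\gamma_j,\lambda+2\gamma_j]$, $\lambda\in X_j$, and $d_W(\sigma,\sigma_j)\le2N^{-10}$. By (a), we can isolate each $U_\lambda$ with a cut-off function of Lipschitz constant $O(N^2)$. This gives
\[
\sigma(U_\lambda)=\frac1{\#X_j}+O(N^{-8}),\qquad\int_{U_\lambda}\d\sigma(E)\,(E-\lambda)=O(N^{-8}).
\]
For $n=(\lambda,i)$ with $i\le j$, let $k_n:=\sqrt{\lambda+r_i}$, and let $\nu_n$ be the image of $\alpha_i\sigma|_{U_\lambda}$ under $E\mapsto\sqrt{E+r_i}$. Taylor's formula gives
\[
\Big|\int\d\nu_n(p)\,(p-k_n)\Big|\le C_j(N^{-8}+N^{-1}\gamma_j^2)\le N^{-4}.
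\]
The $k_n$ have mutual distances at least $N^{-1.1}/C_j\ge N^{-1.2}$. The rest of $\nu$ has mass $\sum_{i>j}\alpha_i\le N^{-4}$. The remaining hypotheses hold with a constant $A$ that depends only on $r_i$ and $\alpha_i$, $i\le j$. These numbers are fixed before $N_j$ is chosen, so all requirements on the size of $N_j$ can be met in step $j$.

For $L\in[R_j,R_j^{1.03}]$, call $\lambda\in X_j$ \emph{$L$-good} if it satisfies the condition in (b) with $\ell=L/2$. Taking $N_j$ large enough, we conclude that for every $L$-good $\lambda$ and every $i\le j$ there is $\kappa>0$ with
\begin{equation}\label{pinned}
u(L/2,\kappa)=0,\qquad|\kappa^2-\lambda-r_i|\le\frac{w_j}j,\qquad\int_{-L/2}^{L/2}\d x\,u(x,\kappa)^2\le\frac{8N_j}{\alpha_i}.
\end{equation}

\subsection{A lower bound on the SSF}

Let $q_0(x):=\varepsilon^2(1-2\cosh^{-2}\varepsilon x)$. The operator $-\d^2/\d x^2+q_0$ on $\R$ has the ground state $\varphi(x):=1/\cosh\varepsilon x$, with isolated eigenvalue $0$. Using a cut-off of $\varphi$ as a trial function, we see that the Dirichlet ground state energy on $]-L/2,L/2[$ is $O(\e^{-cL})$. Because of the spectral gap, the suitably normalized Dirichlet ground state $\varphi_L$ tends to $\varphi$ in $\rL^2(\R)$. Put
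\[
V_0(x):=q(x_1)+q(x_2)+\sum_{i=3}^dq_0(x_i).
\]
We prove the asserted divergence for a.e.\ $E>6\varepsilon$. The potential $V_0-6\varepsilon$, whose supremum norm is at most $(18+d)\varepsilon$, then proves the theorem.

Fix $V\ne0$, $m\in\N$ and a rational $r>0$. Constants may now depend on these and on $V_0$. They do not depend on $j$, on $L$, or on the parameter $T>1$ introduced below.

\emph{Step 1: reduction to rank $m$.} Choose $v>0$ and a bounded set $S$ of positive measure, contained in an open orthant, on which $V\ge v$. Put $t_l:=lr/(m+1)$ for $l=1,\dots,m$. For $\lambda,\mu\in[0,1]$ define
\[
\Psi_l^{\lambda,\mu}(x):=u\big(x_1,\sqrt{\lambda+t_l}\big)\,u\big(x_2,\sqrt{\mu+r-t_l}\big)\prod_{i=3}^d\varphi(x_i).
\]
These $m$ functions are linearly independent on the orthant, because their first factors are non-zero solutions of one differential equation at distinct energies, and the other factors do not vanish identically. They are real analytic there, so they are also linearly independent in $\rL^2(S)$.

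By continuity and compactness, we can partition $[0,1]^2$ into finitely many Borel sets $\Omega$ with the following property. To each $\Omega$ there belongs an orthonormal system $f_1,\dots,f_m$ in $\rL^2(S)$ such that the matrices $\big((f_a,\Psi_l^{\lambda,\mu})\big)_{a,l}$, $(\lambda,\mu)\in\Omega$, have uniformly bounded inverses. Here $(\cdot,\cdot)$ is the usual $\rL^2$ scalar product.

Let $W:=v\sum_a(f_a,\cdot)f_a$, so that $0\le W\le V$. For $\Lambda_L\supset S$, let $\zeta$ be the SSF of the pair $(H_0^{(L)}+W,H_0^{(L)})$, and put
\[
\mathsf M(z):=v\big((f_a,(H_0^{(L)}-z)^{-1}f_{a'})\big)_{a,a'},\qquad D(z):=\det(1+\mathsf M(z)).
\]
The min-max principle and \eqref{Krein} give $0\le\zeta\le\min\{m,\xi_L\}$, $\int\d E\,\zeta=mv$, and
\begin{equation}\label{logD}
\ln|D(E_0+\ii w)|=\int\d E\,\zeta(E)\frac{E-E_0}{(E-E_0)^2+w^2}=(P_w*g_\Omega)(E_0)
\end{equation}
for $E_0\in\R$ and $w>0$. Here $g_\Omega$ is a constant multiple of the Hilbert transform of $\zeta$. Thus $\|g_\Omega\|_2\le C\|\zeta\|_2\le C$, uniformly in $L$.

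\emph{Step 2: one cluster.} Let $j$ be large and $L\in[R_j,R_j^{1.03}]$. Let $\lambda,\mu\in X_j$ be $L$-good with $(\lambda,\mu)\in\Omega$, and put $E_0:=\lambda+\mu+r$. Apply \eqref{pinned} to $\lambda+t_l$ and to $\mu+r-t_l$, and use $\varphi_L$ in the other coordinates. We obtain product eigenfunctions $\widetilde\Psi_1,\dots,\widetilde\Psi_m$ of $H_0^{(L)}$, whose eigenvalues $E_l$ and norms satisfy
\[
|E_l-E_0|=o(w_j),\qquad\|\widetilde\Psi_l\|_{\rL^2(\Lambda_L)}^2\le C/w_j,\qquad\|\widetilde\Psi_l-\Psi_l^{\lambda,\mu}\|_{\rL^2(S)}=o(1).
\]
The errors are uniform in $L,\lambda,\mu$ as $j\to\infty$. The $\widetilde\Psi_l$ are orthogonal, since their first factors belong to distinct eigenvalues.

Fix $T>1$. In the eigenfunction expansion of $\im\mathsf M(E_0+\ii w_j/T)$ all terms are non-negative matrices, and we keep only these $m$ terms. With $\Gamma:=\big((f_a,\widetilde\Psi_l)\big)_{a,l}$ we get, for $j\ge j(T)$,
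\[
\im\mathsf M(E_0+\ii w_j/T)\ge v\,\frac T{2w_j}\,\frac{w_j}C\,\Gamma\Gamma^*\ge cT .
\]
Every matrix $Z$ with $\im Z>0$ satisfies $|\det Z|\ge\det\im Z$, as one sees by multiplying on both sides by $(\im Z)^{-1/2}$. Hence
\begin{equation}\label{big}
\ln|D(E_0+\ii w_j/T)|\ge m\ln T-C.
\end{equation}

Define
\[
h_j(t):=\Big(\frac t{t^2+w_j^2/T^2}-\frac t{t^2+w_j^2}\Big)\chi_{]0,\infty[}(t).
\]
Then $0\le h_j\le CT\,P_{w_j}$ and $\int\d t\,h_j(t)=\ln T$. The expression in parentheses is negative for $t<0$. So \eqref{logD} and \eqref{big} give
\[
\int\d E\,\zeta(E)h_j(E-E_0)\ge m\ln T-C-(P_{w_j}*g_\Omega)(E_0).
\]
Since $(m-\xi_L)_+\le m-\zeta$, it follows that
\begin{equation}\label{local}
\int\d E\,\big(m-\xi_L(E)\big)_+h_j(E-E_0)\le C+\sum_\Omega(P_{w_j}*|g_\Omega|)(E_0).
\end{equation}

\emph{Step 3: averaging.} The pairs $(\lambda,\mu)\in X_j^2$ in which a member is not $L$-good form a proportion $O(N_j^{-0.04})$. For them the left-hand side of \eqref{local} is at most $m\ln T$. Put $\Phi_j(E):=(h_j*\rho_j)(E-r)$ and average over all pairs. By \eqref{rho}, and after increasing $j(T)$, we obtain for $j\ge j(T)$
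\begin{equation}\label{global}
\int\d E\,\big(m-\xi_L(E)\big)_+\Phi_j(E)\le C+\sum_\Omega\|g_\Omega\|_2\,\|P_{w_j}*\rho_j\|_2\le C.
\end{equation}
This holds for every $L\in[R_j,R_j^{1.03}]$, and $\Phi_j\ge0$ does not depend on $L$. By Jensen's inequality, \eqref{global} remains true with $\xi_{\pi_j}$ in place of $\xi_L$.

For fixed $T$, the $\Phi_j$ are bounded in $\rL^2(\R)$ by \eqref{rho}. Since $h_j/\ln T$ is an approximate identity, they converge weakly in $\rL^2(\R)$ to $\rho(\cdot-r)\ln T$. For $n\in\N$ let
\[
Z_{m,n}:=\{E\in\,]6\varepsilon,n]:\ \xi_{\pi_j}(E)\le m-1\text{ for all }j\in\mathcal J,\ j\ge n\}.
\]
Then $\int_{Z_{m,n}}\d E\,\Phi_j\le C$ for large $j\in\mathcal J$, and therefore
\[
\int_{Z_{m,n}}\d E\,\rho(E-r)\le\frac C{\ln T}.
\]
Since $T$ is arbitrary, the integral vanishes. This is true for all rational $r>0$, and by continuity for all $r>0$. Integrating over $r>0$ gives $|Z_{m,n}|=0$, because $\rho$ is a probability density on $[0,6\varepsilon]$. Every $E>6\varepsilon$ at which the upper limit in the theorem is finite lies in some $Z_{m,n}$. This completes the proof.\qed

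\section{Proofs of Theorem~\ref{main} and Corollary~\ref{cor}}

For Theorem~\ref{main}(i), apply Theorem~\ref{conv}(ii) to $\pi_K:=K^{-1}\sum_{k\le K}\delta_{\widetilde L_k}$. By \eqref{S} we have $Q(\pi_K)\le C/K$.

For Corollary~\ref{cor}(ii), let $K\pi_K$ be the measure $\d L/(L\ln L)$ on $[\e,\exp\e^K]$. Then $Q(\pi_K)\le(\ln2)/K$, so Theorem~\ref{conv}(ii) gives convergence along $R=\exp\e^K$. Positivity of $\xi_L$ extends this to all $R$.

Now let $d\ge2$. Suppose that $\pi_K([2,R])\to0$ for every $R$, but $Q(\pi_K)\not\to0$. Since $1.03^{24}>2$, each interval $[R,R^2]$ is covered by $24$ intervals of the form $[R',(R')^{1.03}]$. Hence there are $\theta>0$, $K_j\to\infty$ and $R_j\to\infty$ with $\pi_{K_j}([R_j,R_j^{1.03}])\ge\theta$. Let $\pi_j'$ be the normalized restriction of $\pi_{K_j}$ to this interval, so that $\xi_{\pi_{K_j}}\ge\theta\xi_{\pi_j'}$. Pass to the subsequence and the potential $V_0$ of Theorem~\ref{div}. For every $V\ne0$ and every infinite $\mathcal J$ we get
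\begin{equation}\label{fail}
\limsup_{j\to\infty,\ j\in\mathcal J}\xi_{\pi_{K_j}}(E)=\infty\qquad\text{for a.e. }E>0.
\end{equation}
Convergence in $\rL^1_{\mathrm{loc}}(\R)$ would produce an almost everywhere convergent subsequence of $(\xi_{\pi_{K_j}})$, contradicting \eqref{fail}. Together with Theorem~\ref{conv}(i), this proves Corollary~\ref{cor}(i).

If \eqref{S} fails, then it fails for every tail of $(L_j)$. We can therefore build a subsequence out of consecutive blocks, each of which lies in one interval $[R,R^2]$ and is longer than all earlier blocks together. The corresponding Ces\`aro measures satisfy $Q(\pi_K)\ge1/2$ infinitely often. So \eqref{fail} gives Theorem~\ref{main}(ii).

Finally, take any $(R_j)$ and $V_0$ from Theorem~\ref{div}. Each of the three means in Corollary~\ref{cor}(iii), taken up to $\lfloor R_j^{1.03}\rfloor$, gives weight at least $1/50$ to $[R_j,R_j^{1.03}]$ for large $j$. Positivity of $\xi_L$ and Theorem~\ref{div} yield the claim.\qed

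\section{Appendix: Quoted Results}

In the first two items we assume \eqref{ass} and write $\xi_\infty:=\xi$, $\Lambda_\infty:=\R^d$ and $H_i^{(\infty)}:=H_i$. The function $\xi\ge0$ is defined through the invariance principle from the pair $(\e^{-H_1},\e^{-H_0})$, see \cite{HM10,Yaf92}.

\emph{Feynman--Kac formula} \cite[Sect.~2]{HM10}. Let $\E_{x,x}^{0,t}$ be the expectation for the Brownian bridge $b$ from $x$ to $x$ in time $t$. Let $\chi^t_{\Lambda_L}(b)$ indicate that $b$ stays in $\Lambda_L$. For $t>0$ and $L\le\infty$,
\begin{multline}\label{FK}
\int_\R\d E\,\e^{-tE}\xi_L(E)\\
=\frac1{t(2\pi t)^{d/2}}\int_{\R^d}\d x\,\E_{x,x}^{0,t}\Big[\chi^t_{\Lambda_L}(b)\,\e^{-\int_0^t\d s\,V_0(b(s))}\big(1-\e^{-\int_0^t\d s\,V(b(s))}\big)\Big]<\infty .
\end{multline}
The boundedness of heat kernels \cite[Sects.~B.1 and B.7]{Sim82}, applied to the potential $2V_0$, gives
\begin{equation}\label{kato}
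\sup_{x\in\R^d}\ \sup_{3/4\le t\le3/2}\E_{x,x}^{0,t}\big[\e^{-2\int_0^t\d s\,V_0(b(s))}\big]<\infty .
\end{equation}

\emph{Moments of the SSF.} By \cite[Thm.~1]{HKNSV06}, the singular values of the difference $\exp(-H_0^{(L)})-\exp(-H_1^{(L)})$ satisfy $\mu_n\le C\exp(-cn^{1/d})$, uniformly in $2\le L\le\infty$. By \cite{HS02}, the SSF $\zeta$ of a trace-class perturbation with singular values $\mu_n$ obeys $\int|\zeta|^p\le\sum_n(n^p-(n-1)^p)\mu_n$ for $p\ge1$. The invariance principle therefore gives
\begin{equation}\label{Lp}
\int_\R\d E\,\e^{-E}\xi_L(E)^p\le C\sum_{n\ge1}n^p\e^{-cn^{1/d}}\le(Cp^d)^p,\qquad p\ge1,\quad2\le L\le\infty .
\end{equation}

\emph{Finite-rank perturbations} \cite[Ch.~8]{Yaf92}. Let $H$ be self-adjoint and let $W\ge0$ have rank $m$. The SSF $\zeta$ of $(H+W,H)$ satisfies $0\le\zeta\le m$ and
\begin{equation}\label{Krein}
\int_\R\d E\,\zeta(E)=\tr W,\qquad\det\big(1+W(H-z)^{-1}\big)=\exp\int_\R\d E\,\frac{\zeta(E)}{E-z}
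\end{equation}
for $\im z>0$. If $H$ is bounded below with compact resolvent, then $\zeta$ is the difference of the eigenvalue counting functions.

\emph{A martingale inequality} \cite[Thm.~2.1]{Rio09}. For $p\ge2$, martingale differences $Y_n\in\rL^p$ satisfy
\begin{equation}\label{Rio}
\Big\|\sum_nY_n\Big\|_p^2\le(p-1)\sum_n\|Y_n\|_p^2 .
\end{equation}

\end{document}
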